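\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rng}{rng}
\newcommand{\K}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fR}{\mathfrak R}
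\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}

\begin{document}

\title{Relative exchangeability without ultrahomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane and Towsner, and independently Ackerman, proved that a random structure exchangeable relative to $\fM$ has a local Aldous--Hoover representation when $\fM$ is ultrahomogeneous and has $n$-disjoint amalgamation for all $n$. We determine all countably infinite graphs $\fM$ for which this conclusion holds, with no assumption on $\fM$. It holds exactly when the age of $\fM$ consists of all finite graphs, the $K_r$-free graphs for some $r$, their complements, or the split graphs. The last class is not the age of any ultrahomogeneous graph. In an arbitrary signature, we prove the representation under a condition weaker than $n$-disjoint amalgamation, and we show that for ages closed under disjoint unions it forces disjoint amalgamation.
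\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relational structures}

Signatures are finite and relational. A structure $\fA$ has universe $|\fA|$, and $\fA|_s$ is the substructure induced on $s$. For a tuple $\vec x$, we write $\rng\vec x$ for its set of entries and $\fA[\vec x]$ for its quantifier-free type, which is $\fA|_{\rng\vec x}$ with the points named by their positions in $\vec x$.

A \emph{class} is a nonempty collection of finite structures in one signature that is closed under isomorphism and substructures. It includes the empty structure. The main example is $\age(\fM)$, the finite structures that embed in $\fM$. Graphs are simple and undirected, and subgraphs are induced.

\subsection{Relative exchangeability}

Following Crane \& Towsner \cite{CT}, a random $\cL'$-structure $\fX$ on $|\fM|$ is \emph{$\fM$-exchangeable} if, for each finite $\fA$, the pullback of $\fX$ along an embedding $\fA\to\fM$ has a law $\mu_\fA$ that does not depend on the embedding. By Kolmogorov's theorem, the laws of such $\fX$ correspond exactly to the following objects for $\K=\age(\fM)$.

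\begin{definition}[Consistent families]
A \emph{consistent family} over a class $\K$ assigns to each $\fA\in\K$ a law $\mu_\fA$ on the $\cL'$-structures with universe $|\fA|$, so that every embedding $\fA\to\fB$ pulls $\mu_\fB$ back to $\mu_\fA$.
\end{definition}

For each finite $s\subseteq\N$, take a Uniform$[0,1]$ variable $\xi_s$ and a uniform random ordering $\prec_s$ of $s$, all independent. Let $U[\vec x]$ list the $\xi_s$ and $\prec_s$ with $s\subseteq\rng\vec x$, again in terms of positions in $\vec x$.

\begin{definition}[Aldous--Hoover property]
A consistent family is \emph{local} if there are Borel functions $(f_R)_{R\in\cL'}$ such that, for every $\fA\in\K$ with $|\fA|\subseteq\N$, the structure $\fZ_\fA$ on $|\fA|$ given by
\begin{equation}\label{eq:local}
\vec x\in R^{\fZ_\fA}\quad\Longleftrightarrow\quad f_R(\fA[\vec x],U[\vec x])=1
\end{equation}
has law $\mu_\fA$. The class $\K$ has the \emph{Aldous--Hoover property} (AHP) if every consistent family over $\K$, in every signature $\cL'$, is local.
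\end{definition}

Thus $\age(\fM)$ has AHP exactly when every $\fM$-exchangeable structure can be generated by \eqref{eq:local} with $\fM$ in place of $\fA$.

\subsection{Main theorems}

The main theorem of Crane \& Towsner \cite[Theorem 3.2]{CT} states that $\age(\fM)$ has AHP if $\fM$ is ultrahomogeneous and has the $n$-disjoint amalgamation property ($n$-DAP) for all $n$. They close by asking what happens when ultrahomogeneity is dropped, and whether weaker hypotheses still give strong representations \cite[Section 5.2]{CT}.

For graphs and the representation \eqref{eq:local}, we answer both questions completely. Theorem \ref{thm:graphs} lists the classes of graphs with AHP, assuming neither amalgamation, nor joint embedding, nor trivial definable closure. Every class on the list is the age of an ultrahomogeneous graph, except for one: the split graphs.

We also prove two results for all signatures. Theorem \ref{thm:cone} replaces $n$-DAP by a weaker \emph{cone property}. Theorem \ref{thm:dap} shows that a class with AHP that is closed under disjoint unions has disjoint amalgamation. Together they characterize AHP for the monotone classes closed under disjoint unions (Corollary \ref{cor:monotone}).

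\subsection{Connections to the literature}

Ackerman \cite{Ack} proved the representation independently, allowed infinite signatures, and characterized the representable $\mathrm{Aut}(\fM)$-invariant measures by an extension property. Crane \& Towsner \cite{CTeq} treated definable equivalence relations, and Kallenberg's theorem on contractable arrays \cite[Chapter 7]{Kal} covers linear orders. Jahel \& Tsankov \cite{JT} and Braunfeld, Jahel \& Marimon \cite{BJM} showed, for many structures without $n$-DAP, that invariant random structures of small arity are exchangeable. Consistent families are the consistent random expansions of \cite{BJM}. They extend the consistent random orderings of Angel, Kechris \& Lyons \cite{AKL}, which Balister, Bollob\'as \& Janson \cite{BBJ} studied over general classes of graphs.

Our proofs borrow several ideas. Conditioning on an auxiliary infinite set of points is standard in proofs of the Aldous--Hoover theorem \cite{Aus,Kal}. That marginals can be glued along trees, and in general not along cycles, is due to Vorob'ev \cite{Vor}; see \cite{AB} for the relation to hidden variables. One of our obstructions is built from the nonlocal box of Popescu \& Rohrlich \cite{PR}. Another adapts the topological colouring bounds of Lov\'asz \cite{Lov} and Alon, Frankl \& Lov\'asz \cite{AFL}, including the latter's reduction to primes.

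\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $s-a=s\setminus\{a\}$. The disjoint union of $G$ and $H$ is $G+H$, and $nG$ is the disjoint union of $n$ copies of $G$. The join $G\vee H$ is $G+H$ with all edges between the two parts added. The complete graph, edgeless graph, path and cycle on $n$ vertices are $K_n$, $I_n$, $P_n$ and $C_n$.

\subsection{Outline}

Section \ref{sec:background} states the known results that we use, and Section \ref{sec:summary} states ours. Section \ref{sec:positive} constructs representations and Section \ref{sec:negative} constructs obstructions. Section \ref{sec:graphs} completes the classification.

\section{Exchangeability and Amalgamation}\label{sec:background}

\subsection{The Aldous--Hoover Theorem}

We use the following form of the theorem, as in \cite[Section 2.1]{CT}.

\begin{theorem}[Aldous \cite{Ald}, Hoover \cite{Hoo}]\label{thm:AH}
If the law of a random structure $\fY$ on $\N$ is invariant under all permutations, then there are Borel functions $g_R$ such that the structure with relations $\{\vec x: g_R(U[\vec x])=1\}$ has the law of $\fY$.
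\end{theorem}

This reduces locality to a finite problem. A \emph{coupling on $V$} of a consistent family is a collection of jointly distributed structures $\fZ_\fA\sim\mu_\fA$, one for each $\fA\in\K$ with $|\fA|\subseteq V$, such that
\[\fZ_\fA|_s=\fZ_{\fA|_s}\quad\text{for all }s\subseteq|\fA|.\]
The next criterion is a variant of Ackerman's \cite{Ack}. Compare also the conjugation invariant maps of \cite{CTmarkov}.

\begin{prop}\label{prop:coupling}
A local family has a coupling on $\N$. A consistent family with a coupling on $[n]$ for every $n$ is local.
\end{prop}

\begin{proof}
The structures in \eqref{eq:local} form a coupling on $\N$.

For the converse, introduce a symbol $R_\tau$ for each $R\in\cL'$ and each quantifier-free type $\tau$ of the same arity in the signature of $\K$. For a structure $\fY$ in these symbols, let $\fY*\fA$ be the structure on $|\fA|$ in which $R(\vec x)$ holds if and only if $\fY\models R_{\fA[\vec x]}(\vec x)$. Given a coupling on $[n]$, let $R_\tau(\vec x)$ hold in $\fY_n$ when $\vec x\in R^{\fZ_\fA}$ for some $\fA$ with $\fA[\vec x]=\tau$. Since $\tau$ determines $\fA|_{\rng\vec x}$, we have $\fY_n*\fA=\fZ_\fA$. Hence
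\begin{equation}\label{eq:decode}
\fY_n*\fA\sim\mu_\fA\quad\text{whenever }\fA\in\K\text{ and }|\fA|\subseteq[n].
\end{equation}
By consistency, \eqref{eq:decode} survives relabeling $\fY_n$ by an independent uniform permutation of $[n]$. A subsequence of the relabeled structures converges in law on every $[m]$. Its limit $\fY$ is exchangeable and satisfies \eqref{eq:decode} for all $n$. Apply Theorem \ref{thm:AH} to $\fY$ and put $f_R(\tau,\cdot)=g_{R_\tau}$.
\end{proof}

\subsection{Amalgamation}

An \emph{amalgam} in $\K$ of extensions $\fP_1,\dots,\fP_m$ of $\fR$ is a member of $\K$ together with embeddings of the $\fP_i$ that agree on $\fR$. It is \emph{disjoint} if the images meet only in the image of $\fR$. It is \emph{free} if, in addition, every related tuple lies in one image. The class has \emph{amalgamation}, \emph{disjoint amalgamation} or \emph{free amalgamation} if any two extensions of any member have an amalgam of that kind. By Fra\"iss\'e's theorem, the classes with amalgamation are the ages of countable ultrahomogeneous structures. The class has \emph{$n$-DAP} if any members on the sets $[n]-i$, $i\in[n]$, that agree on their intersections extend to a member on $[n]$.

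\begin{theorem}[Lachlan \& Woodrow \cite{LW}]\label{thm:LW}
Up to complementation, a countably infinite ultrahomogeneous graph is the random graph, the generic $K_r$-free graph for some $r\ge3$, or a disjoint union of cliques of equal size.
\end{theorem}

\subsection{Split and Threshold Graphs}

A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. It is \emph{threshold} if it can be built by adding vertices one at a time, each adjacent to all or to none of the earlier ones. Both classes are closed under complementation.

\begin{theorem}[Bl\'azsik, Hujter, Pluh\'ar \& Tuza \cite{BHPT}]\label{thm:pseudo}
A graph with no induced $C_4$ or $2K_2$ is split, or can be partitioned into a clique, an independent set, and a $C_5$ whose vertices are adjacent to all of the clique and none of the independent set.
\end{theorem}

Such a graph has at most one induced $C_5$. A second copy meeting the first in at most one vertex would lie in a split graph. Otherwise the intersection would be a set of two to four vertices of the second copy that its remaining vertices do not distinguish, and $C_5$ has no such set.

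\begin{theorem}[Folkman \cite{Fol}]\label{thm:folkman}
For all $q,k\ge1$ there is a finite $K_{q+1}$-free graph in which every $k$-colouring of the vertices has a monochromatic $K_q$.
\end{theorem}

\section{Summary of Results}\label{sec:summary}

\subsection{The Classification for Graphs}

\begin{theorem}\label{thm:graphs}
Let $\K$ be a class of graphs that contains a graph on two vertices; for instance, the age of any infinite graph. Then $\K$ has AHP if and only if it is one of the following:
\begin{enumerate}
\item the class of all finite graphs;
\item the class of $K_r$-free graphs, for some $r\ge2$;
\item the class of $I_r$-free graphs, for some $r\ge2$;
\item the class of split graphs.
\end{enumerate}
\end{theorem}

In particular AHP fails for forests, cographs, and planar, chordal, perfect and $k$-colourable graphs ($k\ge2$).

\begin{example}\label{ex:split}
Let $T_1$ be $P_3$ rooted at its middle vertex, and let $T_0$ be $K_2+K_1$ rooted at its isolated vertex. Both are threshold graphs. In any split partition, the root of $T_1$ lies in the clique and the root of $T_0$ lies in the independent set. So no split graph amalgamates $T_0$ and $T_1$ over their roots.

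Split graphs with a named partition do have disjoint amalgamation. Forgetting the partition in their Fra\"iss\'e limit gives a graph $\fM$ with trivial definable closure. Every $\fM$-exchangeable structure has a local representation, although no ultrahomogeneous graph has the age of $\fM$.
\end{example}

\begin{example}
Over the bipartite graphs, locality already fails for a binary relation. Choose a bipartition and independent $u_a\in\mathbb Z/4$, uniformly even on one side and uniformly odd on the other. Mark each ordered edge $(a,b)$ with $u_b-u_a$. Adding $1$ on a component swaps its sides and preserves the marks. So the law does not depend on the bipartition, and the family is consistent.

A coupling on $[4]$ would give odd residues $Y_{ab}=-Y_{ba}$ that sum to zero around every $4$-cycle. Then $t_{abc}=Y_{ab}+Y_{bc}+Y_{ca}$ is odd, and it is unchanged when one index is replaced by the fourth point. This gives $t_{123}=t_{143}=t_{142}=t_{132}=-t_{123}$, which is impossible.
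\end{example}

\subsection{Arbitrary Signatures}

\begin{definition}[Cone property]
A class $\K$ has the \emph{cone property} if the following holds. Let $\fQ$ be a finite structure, not necessarily in $\K$. Let $s\subseteq|\fQ|$, and let $\fP\in\K$ extend $\fQ|_s$ by one new point $p$. Then $\fQ$ has an extension $\fQ'$ by $p$ such that $\fQ'|_{s\cup\{p\}}=\fP$ and
\[\fQ|_t\in\K\quad\Longrightarrow\quad\fQ'|_{t\cup\{p\}}\in\K\qquad\text{for all }t\subseteq|\fQ|.\]
\end{definition}

\begin{theorem}\label{thm:cone}
Every class with the cone property has AHP.
\end{theorem}

This contains \cite[Theorem 3.2]{CT}. Indeed, suppose $\K$ has $n$-DAP for all $n$, and define $\fQ'|_{t\cup\{p\}}$ for the sets $t$ with $\fQ|_t\in\K$ in order of size. Use $\fP$ when $t\subseteq s$, and otherwise amalgamate $\fQ|_t$ with the structures already defined on the sets $(t-a)\cup\{p\}$.

Free amalgamation also implies the cone property: take $\fQ'$ to be the free amalgam of $\fQ$ and $\fP$. So the theorem applies to the triangle-free graphs, which fail $3$-DAP.

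\begin{theorem}\label{thm:dap}
If $\K$ has AHP and is closed under disjoint unions, then $\K$ has disjoint amalgamation.
\end{theorem}

Call $\K$ \emph{monotone} if it is closed under choosing two distinct points and deleting from the relations every tuple that contains both.

\begin{cor}\label{cor:monotone}
A monotone class closed under disjoint unions has AHP if and only if it has free amalgamation.
\end{cor}

\begin{proof}
In a monotone class a disjoint amalgam can be made free by deletions. Apply Theorems \ref{thm:cone} and \ref{thm:dap}.
\end{proof}

\section{Constructing Representations}\label{sec:positive}

\subsection{Structure of proofs}

Fix a consistent family over $\K$. It extends to laws $\mu_\fH$ for countable $\fH$ with $\age(\fH)\subseteq\K$. We build a coupling on $[n]$ in order of increasing size. To do so, we attach to each structure infinitely many auxiliary points, which make its parts conditionally independent. A split graph needs one attachment for each of its partitions. These partitions form a tree, and we glue the resulting samples along it.

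\subsection{Conditional Independence}

Let $\age(\fH)\subseteq\K$, let $s\subseteq|\fH|$ be finite and nonempty, and let $J\subseteq|\fH|\setminus s$. We identify $u\in[m]^s$ with the set $\{(a,u_a):a\in s\}$.

\begin{definition}\label{def:dup}
The set $J$ \emph{duplicates $s$ in $\fH$} if, for every $m$ and every finite $E\subseteq|\fH|\setminus s$, there is $\fD\in\K$ on $E\sqcup(s\times[m])$ with the following properties, where $F=E\cap J$.
\begin{itemize}
\item[(a)] For each $u\in[m]^s$, the map fixing $E$ and sending $a$ to $(a,u_a)$ embeds $\fH|_{s\cup E}$ in $\fD$.
\item[(b)] If $u,w\in[m]^s$ differ in every coordinate, then some embedding of $\fD|_{F\cup u\cup w}$ in $\fH|_{s\cup J}$ fixes $F$ and sends each $(a,u_a)$ to $a$.
\end{itemize}
\end{definition}

For $\fX\sim\mu_\fH$, the \emph{boundary} of $\fX$ at $s$ is $\partial_s\fX=(\fX|_{|\fH|-a})_{a\in s}$. Write $P_{\fH,s}$ for a regular conditional law of $\fX$ given $\partial_s\fX$.

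\begin{lemma}\label{lem:ci}
If $J$ duplicates $s$ in $\fH$, then $\fX|_{s\cup J}$ has the same conditional law given $\partial_s\fX$ as given $\partial_s(\fX|_{s\cup J})$.
\end{lemma}

\begin{proof}
For $F\subseteq J$, let $\cB_F$ be the $\sigma$-algebra generated by $\partial_s(\fX|_{s\cup F})$. Let $\varphi$ be a function of $\fX|_{s\cup J}$, and for $a\in s$ let $\psi_a$ be a function of $\fX|_{|\fH|-a}$. Assume that each is $[0,1]$-valued and depends on finitely many points. By a monotone class argument, it suffices to show that
\begin{equation}\label{eq:orth}
\E\Big[(\varphi-\E[\varphi\mid\cB_J])\prod_{a\in s}\psi_a\Big]=0.
\end{equation}

Fix $\varepsilon>0$. By martingale convergence there is a finite $E\subseteq|\fH|\setminus s$ such that all these functions depend only on $s\cup E$ and, with $F=E\cap J$,
\[\|\E[\varphi\mid\cB_J]-\E[\varphi\mid\cB_F]\|_1\le\varepsilon.\]
Put $g=\varphi-\E[\varphi\mid\cB_F]$. This is a function of $\fX|_{s\cup F}$ with $|g|\le1$ and $\|\E[g\mid\cB_J]\|_1\le\varepsilon$.

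Take $\fD$ as in Definition \ref{def:dup} and sample from $\mu_\fD$. Let $g(u)$ and $\psi_a(u)$ be our functions evaluated on the copy $E\cup u$. By (a), the number $\theta=\E[g\prod_a\psi_a]$ is the expectation of the average of $g(u)\prod_a\psi_a(u)$ over $u$. Since $\psi_a(u)$ does not depend on $u_a$, we can apply Cauchy--Schwarz once in each of the $k=|s|$ coordinates, as for Gowers's box norms \cite{Gow}. Together with Jensen's inequality, this gives
\[|\theta|^{2^k}\le m^{-2k}\sum_{u,w\in[m]^s}\E\prod_{t\subseteq s}g(u^t),\]
where $u^t$ equals $w$ on $t$ and $u$ elsewhere.

Suppose $u$ and $w$ differ everywhere. The embedding in (b) turns $g(u^\emptyset)$ into $g$ and every other factor into a $\cB_J$-measurable function. So this term is at most $\varepsilon$. The remaining terms form a fraction at most $k/m$ of the total. Letting $m\to\infty$, the left side of \eqref{eq:orth} has absolute value at most $\varepsilon+\varepsilon^{2^{-k}}$.
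\end{proof}

\subsection{Gluing along Trees}

Fix $n$. A \emph{chart} over $\fA\in\K$, where $|\fA|\subseteq[n]$, is a pair $c=(\fA,\kappa)$ with $\kappa:|\fA|\to\{0,1\}$. Put $|c|=|\fA|$, and write $c|t$ for the restriction to $t$. Two charts over $\fA$ are \emph{adjacent at $v$} if their labelings differ exactly at $v$.

\begin{definition}
An \emph{atlas} on $[n]$ is a set of charts closed under restriction, together with the following data. Each chart $c=(\fA,\kappa)$ has a countable set $J_c$ disjoint from $[n]$ and an extension $\fH_c$ of $\fA$ to $|c|\cup J_c$ with $\age(\fH_c)\subseteq\K$. Each $v\in[n]$ has a set $J^v$. We require:
\begin{itemize}
\item[(A1)] For $t\subseteq|c|$, we have $J_c\subseteq J_{c|t}$, and $\fH_c$ and $\fH_{c|t}$ agree on $t\cup J_c$.
\item[(A2)] For $\emptyset\ne t\subseteq|c|$, the set $J_c$ duplicates $t$ in both $\fH_c$ and $\fH_{c|t}$.
\item[(A3)] The charts over each $\fA$ form a nonempty tree under adjacency.
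\item[(A4)] If $c$ and $d$ are adjacent at $v$, then $J^v\subseteq J_c\cap J_d$, the structures $\fH_c$ and $\fH_d$ agree on $|c|\cup J^v$, and $J^v$ duplicates $|c|$ in both.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:atlas}
If $\K$ has an atlas on every $[n]$, then $\K$ has AHP.
\end{prop}

\begin{proof}
We construct jointly distributed $\fX_c\sim\mu_{\fH_c}$ such that
\begin{itemize}
\item[(i)] $\fX_c$ and $\fX_{c|t}$ agree on $t\cup J_c$, and
\item[(ii)] $\fX_c$ and $\fX_d$ agree on $|c|\cup J^v$ when $c,d$ are adjacent at $v$.
\end{itemize}
By (ii) and (A3), $\fZ_\fA=\fX_c|_{|\fA|}$ then does not depend on the chart $c$ over $\fA$. By (i) these structures form a coupling, and Proposition \ref{prop:coupling} applies.

List the structures $\fA$ in order of nondecreasing size, and treat all charts over one $\fA$ in a single stage. For the empty chart, sample from $\mu_{\fH_c}$. For a chart with $|c|=s\ne\emptyset$, earlier stages supply
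\[b_c=\big(\fX_{c|(s-a)}|_{(s-a)\cup J_c}\big)_{a\in s}.\]
We maintain one more property:
\begin{itemize}
\item[(iii)] given all earlier stages, $\fX_c$ has law $P_{\fH_c,s}(\cdot\mid b_c)$.
\end{itemize}

\begin{claim}
$b_c$ has the law of $\partial_s\fX^*$, where $\fX^*\sim\mu_{\fH_c}$.
\end{claim}

For $t\subsetneq s$, put $V_t=\fX_{c|t}|_{t\cup J_c}$ and $V^*_t=\fX^*|_{t\cup J_c}$. Reveal both collections in the order in which the $\fA|_t$ were listed. The laws of $V_\emptyset$ and $V_\emptyset^*$ agree by (A1). For $t\neq\emptyset$, let $P_t$ be the kernel $P_{\fH',t}$ for $\fH'=\fH_c|_{t\cup J_c}$. By (iii) for $c|t$ and Lemma \ref{lem:ci} in $\fH_{c|t}$, the law of $V_t$ given its predecessors is $P_t(\cdot\mid(V_{t-a})_{a\in t})$.

Every set preceding $t$ omits a point of $t$, and every $t-a$ precedes $t$. So Lemma \ref{lem:ci} in $\fH_c$ shows that the law of $V_t^*$ given its predecessors is $P_t(\cdot\mid(V^*_{t-a})_{a\in t})$. The two collections therefore have the same law, which proves the claim.

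Now let $c,d$ be charts over $\fA$ that are adjacent at $v$. Then $b_c$ and $b_d$ have the same restriction to $s\cup J^v$. For the component $a=v$ this holds because $c|(s-v)=d|(s-v)$, and for the others it follows from (ii). By the claim, (A4) and Lemma \ref{lem:ci}, the laws $P_{\fH_c,s}(\cdot\mid b_c)$ and $P_{\fH_d,s}(\cdot\mid b_d)$ almost surely have the same marginal on $s\cup J^v$.

Root the tree of charts over $\fA$, and sample the root according to (iii). Once $\fX_c$ is sampled, sample each child $d$, adjacent to $c$ at $v$, from $P_{\fH_d,s}(\cdot\mid b_d)$ conditioned to agree with $\fX_c$ on $s\cup J^v$. Regular conditional laws exist because all spaces are standard Borel. This gives (ii), and equality of the marginals gives (iii) along the tree. By (iii) and the claim, $\fX_c\sim\mu_{\fH_c}$ and $\partial_s\fX_c=b_c$ almost surely. The last equation gives (i) for $t=s-a$, and hence for all $t$ by induction.
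\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}

Use one chart over each $\fA$, with all labels $0$, so that (A3) and (A4) are trivial. Start with $J_\fA=\emptyset$ and $\fH_\fA=\fA$. We add points one at a time while preserving (A1).

Suppose we are given $\fA$ and a one-point extension $\fP\in\K$ of a substructure of $\fH_\fA$. By (A1), the structures $\fH_{\fA|_t}$ and $\fH_{\fA|_{t'}}$ both agree with $\fH_{\fA|_{t\cap t'}}$ on their common points. So the union $\fQ$ of the $\fH_{\fA|_t}$, $t\subseteq|\fA|$, contains each of them as a substructure. Apply the cone property to $\fQ$ and $\fP$ with a fresh point $p$. Add $p$ to every $J_{\fA|_t}$, extend $\fH_{\fA|_t}$ as in $\fQ'$, and leave the other charts unchanged. All structures remain in $\K$, and (A1) is preserved.

Schedule these steps so that every possible request is eventually served. In the limit, every extension in $\K$ of a finite substructure of $\fH_\fA$ is realized in $\fH_\fA$ with its new points in $J_\fA$.

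To verify (A2), let $\fH$ be $\fH_\fA$ or $\fH_{\fA|_t}$. The cone property lets us add to any member of $\K$ a copy of a point $a$ that has the same type as $a$ over all the other points. Starting from $\fH|_{t\cup E}$, add $m-1$ copies of each $a\in t$ in succession. The result $\fD$ satisfies (a). Condition (b) follows from the preceding paragraph, because $\fH$ and $\fH_\fA$ agree on $t\cup J_\fA$. Proposition \ref{prop:atlas} completes the proof. \qed

\subsection{Split Graphs}

\begin{prop}\label{prop:split}
The class of split graphs has AHP.
\end{prop}

\begin{proof}
Say that a pair has \emph{adjacency} $1$ if it is an edge and $0$ otherwise. A labeling by $\{0,1\}$ is \emph{valid} if any two vertices with the same label $i$ have adjacency $i$. Valid labelings are the same as split partitions, and we take them as charts.

We first check (A3). For two valid labelings $\kappa,\kappa'$ of a graph, at most one vertex $x$ has labels $(1,0)$ and at most one vertex $y$ has labels $(0,1)$. Suppose both exist, with adjacency $i$. Giving both the label $i$ yields a valid labeling, while giving both the label $1-i$ does not. So the graph of charts has diameter at most $2$ and no $4$-cycle. It is bipartite, being a subgraph of a cube. Hence it is a single vertex or a star.

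Next take countably infinite disjoint sets $N_0,N_1$, with union $N$. Make $N_0$ independent and $N_1$ a clique. Decide by independent fair coins the edges between $N_0$ and $N_1$, and the members of sets $W_1,\dots,W_n\subseteq N$. Fix an outcome in which, for each $i$, every pattern of membership in the $W_v$ and adjacency to finitely many points of $N_{1-i}$ occurs infinitely often in $N_i$.

For a chart $c=(\fA,\kappa)$, put $J_c=N$. In $\fH_c$, give $v\in|c|$ and $y\in N_i$ adjacency $1-i$ if $\kappa(v)\neq i$ and $y\in W_v$, and adjacency $i$ otherwise. Then (A1) holds. Extending $\kappa$ by the label $i$ on $N_i$ gives a valid labeling of $\fH_c$. Our choice of outcome has the following consequence.
\begin{itemize}
\item[($*$)] Every validly labeled one-point extension of a finite subgraph of $\fH_c$ is realized by infinitely many $y\in N$. If the adjacency of the new point to $v\in|c|$ equals the new point's label, we may also require $y\notin W_v$.
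\end{itemize}

Given $t\subseteq|c|$ and $E$, form $\fD$ from $\fH_c|_{t\cup E}$ by replacing each $a\in t$ with $m$ copies that have label $\kappa(a)$ and mutual adjacency $\kappa(a)$. This graph is validly labeled and satisfies (a). Condition (b) for $J=N$ follows from ($*$). Since $c$ was arbitrary, (A2) holds.

Finally put $J^v=N\setminus W_v$, and let $c,d$ be adjacent at $v$. The graphs $\fH_c$ and $\fH_d$ agree on $|c|\cup J^v$ by definition. Use the same $\fD$, with $t=|c|$. As either label is valid at $v$, each $a\in|c|-v$ has adjacency $\kappa(a)$ to $v$. The copies of $v$ have adjacency $\kappa(v)$ to one another. So each point $(a,w_a)$ in (b) has adjacency to $(v,u_v)$ equal to its own label, and ($*$) places these points in $J^v$ one at a time. The same argument applies to $d$. This proves (A4).
\end{proof}

\section{Obstructions}\label{sec:negative}

\subsection{Boxes}

\begin{lemma}\label{lem:box}
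Let $\K$ have AHP, and consider proper extensions in $\K$ of some $\fR\in\K$.
\begin{itemize}
\item[(a)] If $\fP_i$ and $\fQ_j$ have a disjoint amalgam for all $i,j\in\{0,1\}$, then $\fP_0,\fP_1$ have an amalgam or $\fQ_0,\fQ_1$ have an amalgam.
\item[(b)] If every two of $\fP_1,\dots,\fP_m$ have a disjoint amalgam, then all of them have a common amalgam.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a construction for any extensions $\fP_1,\dots,\fP_m$. Call $I\subseteq[m]$ \emph{realizable} if $(\fP_i)_{i\in I}$ has an amalgam. Let $\Omega$ be finite. Suppose that each realizable $I$ carries a law $\nu_I$ on $\Omega^I$, and that $\nu_{I'}$ is the marginal of $\nu_I$ for $I'\subseteq I$.

For $\fA\in\K$ and an embedding $e:\fR\to\fA$, let $I(e)$ be the set of $i$ such that $e$ extends to $\fP_i$. This set is realizable. Sample $(Y^e_i)\sim\nu_{I(e)}$, independently for different $e$. Mark with $(i,Y_i^e)$ every tuple that lists an embedding of $\fP_i$ extending $e$. Passing to a substructure discards some $e$ and shrinks the sets $I(e)$, so this family is consistent.

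Place the $\fP_i$ in $\N$ so that they meet pairwise in $\fR$, and take a coupling. Let $Y_i$ be the value marking the identity embedding of $\fP_i$ in $\fZ_{\fP_i}$. Then $(Y_i,Y_j)\sim\nu_{\{i,j\}}$ whenever $\fP_i$ and $\fP_j$ have a disjoint amalgam.

If (a) fails, a realizable set contains at most one $\fP_i$ and at most one $\fQ_j$. Give each extension a fair bit, and let the bits of $\fP_i$ and $\fQ_j$ have sum $ij$ modulo $2$. This is the box of \cite{PR}. We obtain bits with $\alpha_i+\beta_j=ij$ for all four pairs $(i,j)$. Adding these equations gives $0=1$.

If (b) fails, let $\nu_I$ be uniform on the injections $I\to[m-1]$. We obtain $m$ distinct elements of $[m-1]$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\K$ have AHP, and let $\cD\subseteq\K$ be a class closed under disjoint unions. Then any two extensions $\fB_0,\fB_1\in\cD$ of a structure $\fA$ have an amalgam in $\K$.
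\end{lemma}

\begin{proof}
We may assume that both extensions are proper. Apply Lemma \ref{lem:box}(a) with $\fR=\fA+\fA$, $\fP_i=\fB_i+\fA$ and $\fQ_j=\fA+\fB_j$. The disjoint amalgams are $\fB_i+\fB_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dap}]
By Lemma \ref{lem:sum}, $\K$ is the age of an ultrahomogeneous $\fM$. Closure under disjoint unions makes every orbit of points infinite. If disjoint amalgamation fails, some point $b$ outside a tuple $\vec a$ has a finite orbit $O(\vec a)$ under the stabilizer of $\vec a$ \cite[Section 2.7]{Cam}. The tuple $\vec a$ is nonempty. Put $O(g\vec a)=gO(\vec a)$ for $g\in\mathrm{Aut}(\fM)$.

Mark the points of $\fM$ by independent fair coins, and mark $g\vec a$, using a second relation, when all of $O(g\vec a)$ is marked. The law is invariant, so this structure is $\fM$-exchangeable. Consider the event that $\vec a$ is marked and a point $y\notin\rng\vec a$ is not. Under \eqref{eq:local}, its probability depends on $y$ only through $\fM[y]$. But it is zero for $y=b$, and positive for $y$ in the orbit of $b$ outside $O(\vec a)$.
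\end{proof}

\subsection{Links and Small Graphs}

From now on all classes consist of graphs. AHP is preserved by complementation, which does not change embeddings or the information in a type.

For $R\in\K$ and a set $S$ of its vertices, let $R*_SG$ be $R+G$ with all edges between $S$ and $G$ added. The class $\{G:R*_SG\in\K\}$ is a \emph{link} of $\K$, and it is contained in $\K$. Two special cases are
\[\K^+(R)=\{G:R\vee G\in\K\},\qquad\K^-(R)=\{G:R+G\in\K\}.\]

\begin{lemma}
If $\K$ has AHP, then so does every link of $\K$.
\end{lemma}

\begin{proof}
Take a consistent family over the link. For $H\in\K$ and an embedding $e:R\to H$, consider the vertices outside $e(R)$ whose neighbourhood in $e(R)$ is $e(S)$. They induce a member $H_e$ of the link. Sample from $\mu_{H_e}$ independently for each $e$, and record each related tuple with $e$ prefixed to it. This is a consistent family over $\K$, so it has a coupling on $\N$.

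Place $R$ in $\N\setminus[n]$. For $G$ in the link with vertices in $[n]$, take the part of $\fZ_{R*_SG}$ prefixed by the identity of $R$. These structures couple the original family on $[n]$.
\end{proof}

We use this lemma below without further mention.

\begin{lemma}\label{lem:small}
Let $\K$ have AHP.
\begin{itemize}
\item[(a)] If $\K$ has a graph on two vertices, it has arbitrarily large graphs.
\item[(b)] If $\K$ contains $K_2$ and $I_2$, it contains $P_3$ and $K_2+K_1$.
\item[(c)] If $\K$ contains neither $C_4$ nor $2K_2$, all its members are split.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we assume the contrary and mark vertices consistently. A coupling then assigns a single mark $Y_i$ to each $i\in\N$.

(a) If all graphs have at most $m$ vertices, mark them by a uniform injection into $[m]$. Then all the $Y_i$ are distinct, which is impossible.

(b) By complementation, suppose $P_3\notin\K$. Every member is then a disjoint union of cliques. Toss one fair coin per clique. The edge on $\{1,2\}$ makes $Y_1,Y_2$ equal, and the non-edge makes them independent.

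(c) By Theorem \ref{thm:pseudo} and the observation after it, $C_5\in\K$ and each member has at most one copy of $C_5$. Use fair bits conditioned to have even sum on that copy. This is consistent because any four bits of the copy are independent. Any five $Y_i$ have even sum, so all the $Y_i$ are equal. But $Y_1$ and $Y_2$ are independent.
\end{proof}

\begin{lemma}\label{lem:many}
Let $\K$ have AHP and let $r\ge2$. If $nK_r\in\K$ for all $n$, then $\K$ contains every $K_{r+1}$-free graph.
\end{lemma}

\begin{proof}
List the finite graphs so that each appears infinitely often. Start with the disjoint union of infinitely many copies of $K_r$. Go through the list, adding each graph as a disjoint summand whenever the age of the result stays inside $\K$. Let $H$ be the final graph, and put
\[\cD=\{G:\age(H+G)\subseteq\K\}.\]
Each $G\in\cD$ was added infinitely often, so $H+G\cong H$. Hence $\cD$ is closed under disjoint unions. It also contains $K_r$.

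The class $\cD$ is the decreasing intersection of the links $\K^-(R)$, as $R$ runs through the finite initial segments of $H$. So for each $m$, some link containing $\cD$ agrees with $\cD$ on graphs with at most $m$ vertices. Applying Lemmas \ref{lem:sum} and \ref{lem:small}(b) to these links shows that $\cD$ has amalgamation and contains $P_3$. The only ages in Theorem \ref{thm:LW} that contain $P_3$ and are closed under disjoint unions are the class of all graphs and the classes of $K_j$-free graphs. Since $K_r\in\cD$, the result follows.
\end{proof}

\subsection{A Topological Obstruction}

A \emph{blow-up} of a graph $A$ replaces its vertices $a$ by disjoint nonempty independent sets $V_a$. It has all edges between $V_a$ and $V_b$ when $ab$ is an edge, and none otherwise.

\begin{lemma}\label{lem:top}
Let $\K$ have AHP and contain all finite blow-ups of $A$. Let $\sigma$ be an automorphism of $A$ of prime order $\ell$, and let $k\ge1$. Then there is $G\in\K$ such that, for every $k$-colouring $\chi$ of the vertices of $G$, some embedding $e:A\to G$ satisfies $\chi\circ e\circ\sigma=\chi\circ e$.
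\end{lemma}

\begin{proof}
Let $\Gamma=\langle\sigma\rangle$, and take cohomology with coefficients in $\mathbb F_\ell$. We recall some standard facts. For a simplicial complex $\Delta$ with a $\Gamma$-action, consider sequences $((e_0,g_0),\dots,(e_j,g_j))$ in which $\{e_0,\dots,e_j\}$ is a face and $g_i\in\Gamma$. Let $C^j(\Delta)$ be the $\mathbb F_\ell$-valued functions on these sequences that are invariant under the diagonal action. With the usual coboundary $\delta$ and cup product, these compute the equivariant cohomology $H^*_\Gamma(\Delta)$.

Functions of the $g_i$ alone give the natural map $H^d(\Gamma)\to H^d_\Gamma(\Delta)$. This map is an isomorphism if $\Delta$ is contractible. It is zero if $\Delta$ maps equivariantly to a free $\Gamma$-manifold of dimension less than $d$, since it then factors through $H^d$ of the quotient manifold. Finally, $H^2(\Gamma)$ has an element with all powers nonzero. So we may fix an even $d>k\,|V(A)|$ and a $d$-cocycle $u$ of $\Gamma$ such that $u\smile u$ is not a coboundary.

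For $G\in\K$, let $\Delta(G)$ have the embeddings $A\to G$ as vertices. A set $\tau$ of embeddings is a face if the sets $V_a=\{e(a):e\in\tau\}$ are the parts of an induced blow-up of $A$. The group $\Gamma$ acts by precomposition. Suppose that the lemma fails.

\begin{claim}
For every $G\in\K$, the cocycle $u$ is a coboundary in $C^*(\Delta(G))$.
\end{claim}

Take a colouring $\chi$ of $G$ with no embedding as in the statement. Send $e$ to the point of $(\mathbb R^k)^{V(A)}$ whose $a$th coordinate is the basis vector numbered $\chi(e(a))$, and extend affinely. This map is equivariant. Suppose an interior point of a face has a $\Gamma$-fixed image. Then $\chi(V_a)=\chi(V_{\sigma a})$ for all $a$. Choose one of these colours for each orbit of $\sigma$, and a vertex of that colour in each $V_a$. This gives an embedding of the excluded kind. So the image lies in the complement of the fixed subspace, where $\Gamma$ acts freely. The claim follows.

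For $G\in\K$, choose $\beta$ with $\delta\beta=u$ and put
\[\gamma_G=\beta\smile u+\delta\eta,\qquad\eta\text{ uniform in }C^{2d-2}(\Delta(G)).\]
Then $\delta\gamma_G=u\smile u$. Two choices of $\beta$ differ by a cocycle $z$, and $z\smile u=\pm\delta(z\smile\beta)$. So the law of $\gamma_G$ does not depend on $\beta$. Restriction of cochains to an induced subgraph is linear and onto, so it keeps $\eta$ uniform. A $(2d-1)$-cochain is recorded by finitely many relations on the tuples that list $e_0,\dots,e_{2d-1}$. The $\gamma_G$ therefore form a consistent family. Fix an outcome of a coupling on $\N$ in which all these identities hold.

Let $\Delta_\infty$ have the injections $V(A)\to\N$ as vertices. A finite set $\tau$ is a face if the sets $V_a$ are pairwise disjoint. A face determines a blow-up $G_\tau\in\K$ with parts $V_a$. Subfaces give induced subgraphs, and $\Gamma$-translates give the same graph. Evaluating $\gamma_{G_\tau}$ on the sequences with underlying face $\tau$ thus defines $\gamma\in C^{2d-1}(\Delta_\infty)$, and the coupling gives $\delta\gamma=u\smile u$.

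Every finite subcomplex of $\Delta_\infty$ lies in a cone, whose apex is any injection with fresh image. So $\Delta_\infty$ is contractible, contrary to the choice of $u$.
\end{proof}

\section{Classes of Graphs}\label{sec:graphs}

\subsection{Bounded Clique Number}

\begin{prop}\label{prop:bounded}
Let $\K$ have AHP, with $K_r\in\K$ and $K_{r+1}\notin\K$ for some $r\ge2$. Then $\K$ is the class of $K_{r+1}$-free graphs.
\end{prop}

\begin{proof}
We use induction on $r$. Write $r=\ell q$ with $\ell$ prime.

\begin{claim}
For every $K_{q+1}$-free $W$, the join of $\ell$ copies of $W$ is in $\K$.
\end{claim}

We may enlarge $W$ so that it contains $K_q$. Suppose first that $q\ge2$. Write $K_r$ as a join of $\ell$ copies of $K_q$, and replace these by $W$ one at a time. If $R$ is the join of the other factors, then $\K^+(R)$ has clique number exactly $q$, so it contains $W$ by induction.

If $q=1$, we need all complete $r$-partite graphs. For $r\ge3$, start from $K_r$ and enlarge two parts at a time. If $R$ consists of the other $r-2$ parts, then $\K^+(R)$ has clique number exactly $2$, so it contains all complete bipartite graphs by induction.

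Now let $r=2$. If $C_4\in\K$, then $\K^+(I_2)$ consists of edgeless graphs and contains $I_2$. Lemma \ref{lem:small}(a) gives $I_2\vee I_n\in\K$ for all $n$. The same argument in $\K^+(I_n)$ gives $I_n\vee I_n\in\K$, as required.

It remains to exclude $C_4\notin\K$. In that case Lemma \ref{lem:many} gives a largest $n$ with $nK_2\in\K$. The link $\cD=\K^-((n-1)K_2)$ contains $K_2$ and omits $2K_2$, $K_3$ and $C_4$. By Lemma \ref{lem:small}, it contains $P_3$ and its members are split. They are therefore forests with at most one component that has an edge. Choose one of the two proper $2$-colourings of that component uniformly, and mark each ordered edge $(a,b)$ with the colour of $a$. This family is consistent. In a coupling, the marks satisfy $Y_{ab}\ne Y_{ba}$, and the path with middle vertex $a$ gives $Y_{ab}=Y_{ac}$. On three points this is a proper $2$-colouring of a triangle. The contradiction proves the claim.

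By Lemma \ref{lem:many}, it now suffices to show that $nK_r\in\K$ for all $n$. Suppose $nK_r\notin\K$, and let $k=nr+2^{nr}$. In any $G\in\K$, take a maximal set $Z$ inducing a disjoint union of copies of $K_r$. Give the vertices of $Z$ their own colours, and colour the others by their neighbourhoods in $Z$. The vertices outside $Z$ with no neighbour in $Z$ contain no $K_r$, by maximality. Every other colour class outside $Z$ has a common neighbour, so it contains no $K_r$ either. Thus every $G\in\K$ has a $k$-colouring with no monochromatic $K_r$.

Take $W$ from Theorem \ref{thm:folkman} for $q$ and $k$. Let $A$ be the join of $\ell$ copies of $W$, and let $\sigma$ permute the copies cyclically. Blow-ups of $W$ are $K_{q+1}$-free, so the claim puts all blow-ups of $A$ in $\K$. A $\sigma$-invariant $k$-colouring of $A$ has a monochromatic $K_q$ in one copy, and its translates form a monochromatic $K_r$. This contradicts Lemma \ref{lem:top}.
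\end{proof}

Taking complements gives a consequence that we use twice.

\begin{cor}\label{cor:ind}
If $\K$ has AHP and contains $I_2$, then it contains every $I_n$ or every $2K_n$.
\end{cor}

\begin{proof}
If the independence number is bounded, then $\K$ contains all $I_3$-free graphs.
\end{proof}

\subsection{Mixed Classes}

Call a class \emph{mixed} if it has AHP and contains every $K_n$ and every $I_n$.

\begin{lemma}\label{lem:threshold}
A mixed class contains all threshold graphs.
\end{lemma}

\begin{proof}
Let $\K$ be mixed. We first show that it contains every star $K_1\vee I_n$. Suppose not. Call a subclass $\cD\subseteq\K$ \emph{large} if it has AHP and contains $K_2$ and every $I_n$.

Let $\cD$ be large. By Lemma \ref{lem:small}(b), $\cD^+(K_1)$ contains $I_2$. It omits some $I_n$, so Corollary \ref{cor:ind} gives $2K_2\in\cD$. Lemma \ref{lem:small}(b) also shows that $\cD^-(K_1)$ is large. By iteration each $\cD^-(I_n)$ is large, and so contains $2K_2$. Hence $2K_2+I_n\in\cD$ for all $n$, which shows that $\cD^-(K_2)$ is large. Starting from $\cD=\K$ and iterating, we get $nK_2\in\K$ for all $n$. Lemma \ref{lem:many} now puts every star in $\K$, a contradiction.

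It follows that $\K^+(K_1)$ is mixed. By complementation, so is $\K^-(K_1)$. A nonempty threshold graph is $K_1\vee G$ or $K_1+G$ for a smaller threshold graph $G$. The lemma follows by induction on the number of vertices, applied to all mixed classes at once.
\end{proof}

\begin{lemma}\label{lem:two}
If a mixed class $\K$ contains a graph that is not split, then it contains $B\vee B'$ for all threshold graphs $B,B'$, or it contains $B+B'$ for all threshold graphs $B,B'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}(c) and complementation, we may assume $C_4\in\K$. If $\K$ omits some $2K_n$, apply Corollary \ref{cor:ind} to $\K^+(I_2)$ and then to each $\K^+(I_m)$. This shows that $\K$ contains all complete bipartite graphs. If instead $\K$ contains every $2K_n$, its complement contains all complete bipartite graphs. So we may assume that $\K$ does.

The graph $I_m\vee K_n$ is threshold, so $\K^+(I_m)$ is mixed and contains every threshold graph $B$. The graph $B\vee K_n$ is also threshold. Hence $\K^+(B)$ is mixed and contains every threshold graph $B'$.
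\end{proof}

\begin{prop}\label{prop:mixed}
A mixed class $\K$ contains all graphs or contains only split graphs.
\end{prop}

\begin{proof}
To \emph{substitute} graphs $G_a$ for the vertices $a$ of $A$, take their disjoint union and join $G_a$ completely to $G_b$ whenever $ab$ is an edge. Let $\mathcal A$ be the class of graphs $A$ such that every substitution of threshold graphs into $A$ lies in $\K$. By Lemma \ref{lem:threshold}, $K_1\in\mathcal A$.

If $\mathcal A$ has arbitrarily large members, then by Ramsey's theorem and complementation we may assume it contains every $I_n$. Then $nK_r\in\K$ for all $n$ and $r$, and $\K$ contains all graphs by Lemma \ref{lem:many}.

Otherwise take $A\in\mathcal A$ with the most vertices. Let $B_n$ be the threshold graph built in $2n$ steps that alternate between isolated and dominating vertices. Every threshold graph embeds in some $B_n$. For a vertex $v$ of $A$, let $\cD_{v,n}$ be the class of $G$ such that substituting $G$ for $v$, and $B_n$ for every other vertex, gives a member of $\K$. These links are mixed, and they decrease with $n$.

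Suppose that for some $v$, every $\cD_{v,n}$ contains a graph that is not split. Then one alternative of Lemma \ref{lem:two} holds for all $n$. So substituting $K_2$ or $I_2$ for $v$ gives a larger member of $\mathcal A$, which is impossible. We may therefore fix $B=B_n$ so that every $\cD_{v,n}$ contains only split graphs. If $A=K_1$, then $\cD_{v,n}=\K$ and we are done.

Suppose instead that $A$ has distinct vertices $v,w$. Let $B(G)$ be obtained by starting from $G$ and performing the $2n$ steps that build $B$. It is threshold whenever $G$ is. Let $S(G,G')$ be obtained from $A$ by substituting $B(G)$ for $v$, $B(G')$ for $w$, and $B$ for the other vertices. With $T_0,T_1$ as in Example \ref{ex:split}, viewed as extensions of their root $K_1$, put
\[\fR=S(K_1,K_1),\qquad\fP_i=S(T_i,K_1),\qquad\fQ_j=S(K_1,T_j).\]
The graph $S(T_i,T_j)\in\K$ is a disjoint amalgam of $\fP_i$ and $\fQ_j$. In an amalgam of $\fP_0$ and $\fP_1$, the images of $T_0$ and $T_1$ would together induce a member of $\cD_{v,n}$. This would be a split amalgam of $T_0$ and $T_1$, which does not exist. The same holds for $\fQ_0$ and $\fQ_1$, contradicting Lemma \ref{lem:box}(a).
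\end{proof}

\begin{prop}\label{prop:allsplit}
A mixed class $\K$ that contains only split graphs contains all of them.
\end{prop}

\begin{proof}
For $S\subseteq[n]$, let $E_S$ extend the edgeless graph on $[n]$ by a vertex with neighbourhood $S$. It is threshold, so it lies in $\K$. We show that $E_{S_0}$ and $E_{S_1}$ have an amalgam whenever $S_0\neq S_1$. Such an amalgam is necessarily disjoint.

Over the edgeless graph on $[2n]$, let $\fP_i$ add a vertex with neighbourhood $S_i$, and let $\fQ_j$ add a vertex with neighbourhood $[n]\cup(n+S_j)$. These two neighbourhoods are nested. Making the new vertices adjacent therefore gives a threshold graph, which is a disjoint amalgam of $\fP_i$ and $\fQ_j$. Either conclusion of Lemma \ref{lem:box}(a) yields an amalgam of $E_{S_0}$ and $E_{S_1}$.

By Lemma \ref{lem:box}(b), all the $E_S$ have a common amalgam in $\K$. When $|S|\ge2$, the new vertex of $E_S$ is the middle of an induced $P_3$, so all such vertices lie in the clique of any split partition. Now take any split graph, and identify its independent set with a subset of $[n]$ for large $n$. Represent each clique vertex by its neighbourhood there, enlarged by two further points used for no other vertex. This embeds the graph in the amalgam.
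\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}}

The classes in (1) and (2) have free amalgamation, so they have AHP by Theorem \ref{thm:cone}. Complementation gives (3), and Proposition \ref{prop:split} gives (4).

Conversely, let $\K$ have AHP and contain a graph on two vertices. If $\K$ is mixed, Propositions \ref{prop:mixed} and \ref{prop:allsplit} give (1) or (4). Otherwise, after complementing if necessary, $\K$ has a finite clique number $r$. If $r\ge2$, Proposition \ref{prop:bounded} applies. If $r=1$, Lemma \ref{lem:small}(a) shows that $\K$ is the class of all edgeless graphs. \qed

\section{Concluding remarks}

\subsection{Other signatures}

Beyond graphs and the classes of Corollary \ref{cor:monotone}, our necessary and sufficient conditions do not meet. Proposition \ref{prop:atlas} and Lemma \ref{lem:box} hold in every signature, but the classification relies on Theorem \ref{thm:LW}.

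\begin{question}
Which classes of tournaments, or of $3$-uniform hypergraphs, have AHP? Do any of them fail amalgamation?
\end{question}

\subsection{Bounded arity}

Our obstructions use random relations whose arity depends on the class. Theorem \ref{thm:graphs} therefore does not decide what happens for a fixed signature $\cL'$.

\begin{question}
For fixed $k$, over which classes of graphs is every consistent family of arity at most $k$ local?
\end{question}

\end{document}
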